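\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,graphicx}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\vec{\bullet}}
\newcommand{\LL}{\reflectbox{\ensuremath{\vec{\bullet}}}}
\newcommand{\BB}{\dot{\bullet}}
\newcommand{\nil}{\varnothing}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{Coalescing ballistic annihilation with reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetric three-velocity coalescing ballistic annihilation has five reaction parameters. With four of them, the critical density of stationary particles is known and does not depend on the spacings. We treat the last reaction, in which a moving particle is reflected by a stationary one. For the five-parameter family we prove that the survival probability is continuous, and that the known formula extends to a bound that is strict in the presence of reflection. When reflections are sufficiently rare, there is a unique critical density for every continuous spacing law. For the simplest rule we compute its first-order correction, which depends on the spacing law. So no formula in the reaction parameters alone exists.
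\end{abstract}

\maketitle

\section{Introduction}

In three-velocity \emph{ballistic annihilation} (BA), particles on the real line move at velocity $-1$, $0$ or $1$ and destroy each other on contact. Stationary particles are called \emph{blockades} and moving ones \emph{arrows}. Physicists predicted that, in the symmetric case, blockades survive exactly when their initial proportion exceeds $1/4$ \cite{DRFP,KRL}. Haslegrave, Sidoravicius and Tournier \cite{HST} proved this and showed that the answer is the same for all spacing laws.

Benitez, Junge, Lyu, Redman and Reeves \cite{BJLRR} allowed a collision to produce a new particle, and found the critical density for a three-parameter family of rules. They left open two reactions: a blockade may survive a collision, or an arrow may leave a blockade in the opposite direction. The first was handled in a special case in \cite{JORR}, and in general by Affeld, Dean, Junge, Lyu, Panish and Reeves \cite{four}. All of these critical densities are independent of the spacing law; see \cite{CJR} for finer universality. The second reaction is posed again in \cite[Section 1.2]{four}, where it is noted that the recursion of \cite{HST} does not seem to apply. It is the subject of this article.

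\subsection{Notation and key quantities}

Particles start at points $(x_i)_{i\in\mathbb Z}$ with $x_0=0$. The spacings are i.i.d.\ with an atomless law $\mu$ on $(0,\infty)$. Independently, each particle is a blockade $\BB$ with probability $p\in(0,1]$, and a right arrow $\RR$ or a left arrow $\LL$ with probability $r=(1-p)/2$ each.

Let $q=q(p)$ be the probability that the origin is visited in the process restricted to $(0,\infty)$. A blockade at the origin is never hit with probability $\theta=(1-q)^2$. As in \cite{BJLRR}, set
\[
p_c^-=\inf\{p: q(p)<1\},\qquad p_c^+=\sup\{p: q(p)=1\},
\]
with $\sup\nil=0$, and write $p_c$ when the two agree. It is not known whether $q$ is monotone in general.

\subsection{Coalescing ballistic annihilation with reflection}

Collisions are resolved independently by the rules
\[
\RR-\LL\implies
\begin{cases}\LL,& a/2\\ \RR,& a/2\\ \BB,& b\\ \nil,& 1-a-b\end{cases}
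\qquad\qquad
\BB-\LL\implies
\begin{cases}\LL,& \alpha\\ \BB,& \beta\\ \RR,& \gamma\\ \nil,& \delta=1-\alpha-\beta-\gamma,\end{cases}
\]
and by the mirror image of the second rule for $\RR-\BB$. This is the most general mirror-symmetric rule in which a collision leaves at most one particle. We call the outcome with probability $\gamma$ a \emph{reflection}. Throughout we assume that a blockade and an arrow are each able to destroy the other:
\[
\beta<1\qquad\text{and}\qquad k:=\beta+\delta=1-\alpha-\gamma>0 .
\]
The systems of \cite{BJLRR} have $\beta=\gamma=0$, and those of \cite{four} have $\gamma=0$. Define
\[
N(v)=(1-\beta v)^2-bkv^2,\qquad Q(v)=kv\bigl(2+(1-a-\beta)v\bigr),\qquad g(u,v)=(1-u)N(v)-uQ(v),
\]
and
\[
p_*=\frac{N(1)}{N(1)+Q(1)}=\frac{(1-\beta)^2-bk}{(1-\beta)^2+k(3-a-b-\beta)} .
\]
Let $q_*(p)=1$ for $p\le p_*$, and let $q_*(p)$ be the unique root of $g(p,\cdot)$ in $[0,1)$ for $p>p_*$. Our first result covers all five parameters.

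\begin{theorem}\label{thm:all}
For every rule and every $\mu$ the following hold.
\begin{enumerate}
\item[(i)] The function $q$ is continuous on $(0,1]$.
\item[(ii)] If $\gamma=0$, then $q=q_*$. If $\gamma>0$, then $q(p)<q_*(p)$ for all $p\in(0,1)$ with $p\ge p_*$, and $p_c^+<p_*$ whenever $p_*>0$.
\item[(iii)] There is $\varepsilon_0=\varepsilon_0(\alpha,\beta)>0$ such that $q(p)=1$ whenever $p+b\le\varepsilon_0$.
\end{enumerate}
\end{theorem}

The case $\gamma=0$ recovers the main theorems of \cite{BJLRR,four}. For $\gamma>0$, part (ii) says that blockades do strictly better against arrows that are reflected than against arrows that pass through. If $p_*\le 0$, then $p_c=0$ by (ii). Otherwise we obtain a sharp transition when reflections are rare.

\begin{theorem}\label{thm:sharp}
For each $\varepsilon>0$ there are $\gamma_0>0$ and $C<\infty$ with the following property. If $k\ge\varepsilon$, $p_*\ge\varepsilon$ and $\gamma\le\gamma_0$, then for every $\mu$ there is $p_c\in[p_*-C\gamma,\,p_*]$ such that $q(p)=1$ for $p\le p_c$ and $q(p)<1$ for $p>p_c$.
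\end{theorem}

One would like a formula for $p_c(a,b,\alpha,\beta,\gamma)$ as in \cite{BJLRR,four}. Our last result shows that there is none. Let $T$ be the time of the first visit to the origin in one-sided BA with $p=1/4$ and spacing law $\mu$. It is almost surely finite. Given independent copies $T_0,T_0',T_1,T_1',\dots$ of $T$, let $A_i$ be the event that
\[
|T_l-T_l'|<2\max(T_0,T_0')+\sum_{1\le j<l}(T_j+T_j')\qquad\text{for all }1\le l\le i,
\]
and put $\kappa(\mu)=\frac23\sum_{i\ge0}3^{-i}\,\P(A_i)$.

\begin{theorem}\label{thm:non}
Suppose that $a=b=\alpha=\beta=0$. For every $\mu$, as $\gamma\downarrow0$,
\[
p_c(\gamma,\mu)=\frac14-\frac{4\kappa(\mu)-3}{16}\,\gamma+o(\gamma).
\]
Moreover $\inf_\mu\kappa(\mu)=2\log(3/2)>3/4$, and the infimum is not attained. So for every $\mu$ there is a $\mu'$ such that $p_c(\gamma,\mu)<p_c(\gamma,\mu')<1/4$ for all small $\gamma>0$.
\end{theorem}

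Two limitations should be noted. We do not prove that $p_c^-=p_c^+$ when $\gamma$ is large and $p_*>0$. And we exhibit the dependence on $\mu$ only for the rules in Theorem \ref{thm:non}.

\subsection{Proof methods}

The arguments of \cite{HST,BJLRR,four} rest on renewal: the particles behind a visiting arrow form a fresh copy of the process. Behind a reflected arrow they are instead conditioned to have sent no visitor for some time, which we call its \emph{delay}.

We therefore split finite configurations into independent blocks and sum their weights. This gives a factorization of Wiener--Hopf type, from which continuity of $q$ follows without the superadditivity used in \cite{JL,BJLRR}. Counting arrows then gives an identity $g(p,q)=e$ whenever $q<1$. The error $e$ involves only delayed arrows, and it is positive when $\gamma>0$.

Since $e$ is not explicit, Theorem \ref{thm:sharp} needs more. We show that $e$ has a small Lipschitz constant on the set of critical points, so that this set is a single point. The difficulty is that critical blocks are heavy-tailed. Our bound on the weight of blocks with at least $n$ particles is $n^{-1/3}$, while their weight is sensitive to changes in $p$ of order $n^{-1/2}$. The summable contributions are estimated directly, and the others satisfy a contracting linear system.

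Several ideas come from earlier work. Comparing two independent visit times by symmetry, and locating the transition by a connectedness argument, are from \cite{HST}. The skyline of \cite{HST} is a forerunner of our splitting. Counting each collision from its own location follows the use of mass transport in \cite{JL,BJLRR}.

\subsection{Organization}

Section \ref{sec:rec} introduces blocks and derives the identity for $q$. Section \ref{sec:g} determines the sign of its error term. Section \ref{sec:reg} proves continuity and the uniqueness of the critical point. Section \ref{sec:main} proves the three theorems.

\section{Recursion}\label{sec:rec}

\subsection{Blocks and arrivals}

Attach an independent uniform variable to each pair $i<j$. Use it to decide the collision, if any, whose leftmost and rightmost initial ancestors start at $x_i$ and $x_j$. This couples all restrictions of the process. The state at $(x,t)$ depends only on the particles started in $[x-t,x+t]$.

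Almost surely there are no triple collisions. Indeed, given the preceding history, such a collision imposes a linear relation on the spacings that involves the spacing just to the right of the blockade's ancestors. Ties in the comparisons below are negligible for the same reason.

A \emph{word} $\omega$ is a finite configuration of consecutive particles, run in isolation, together with the outcomes of its collisions. It has $|\omega|$ particles, and $\ell(\omega)$ is the distance from the first to the last.

Consider a collision at $(x,t)$ whose extreme ancestors start at $x_i<x_j$. Their two lines of descent enclose a region that no trajectory enters or leaves. Every collision lies between the birthplaces of its reactants, so this region lies in the vertical strip over $[x_i,x_j]$. It also lies in the backward cone $\{(x',t'):|x'-x|\le t-t'\}$. Inside the region, particles $i,\dots,j$ evolve as they do in isolation. In particular, the intervals $[x_i,x_j]$ of different collisions are nested or disjoint.

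A \emph{block} is either a single particle, or a word whose first and last particles are ancestors of one collision, its \emph{apex}. Its \emph{type} is what it finally leaves: $\LL$, $\RR$, $\BB$ or $\nil$. If the block spans $[x_i,x_j]$ and has apex $(x,t)$, its \emph{delays} are
\[
s^-=x_i-(x-t)\ge0,\qquad s^+=(x+t)-x_j\ge0 .
\]
A single particle has apex $(x_i,0)$ and zero delays.

Every word has a unique \emph{splitting} into maximal blocks. A sequence of blocks is the splitting of its concatenation if and only if their isolated trajectories are disjoint. Only the outgoing arrow of a block can leave its strip. So disjointness is decided by the following rule and its mirror image.
\begin{itemize}
\item[($*$)] An outgoing left arrow on the line $x+t=u$ misses a block further left if and only if that block has type $\LL$ or $\nil$ and its apex satisfies $x+t<u$.
\end{itemize}
If the apex has $x+t>u$, the arrow crosses the block's right line of descent.

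An \emph{arrival} $\lambda$ is a word that splits into some $\nil$-blocks followed by one $\LL$-block, together with the spacing that separates it from an origin on its left. Let $t(\lambda)$ be the time at which its arrow reaches the origin, and let $s^+(\lambda)$ be the right delay of its last block. For arrivals we measure $\ell$ from the origin, so $t(\lambda)=\ell(\lambda)+s^+(\lambda)>s^+(\lambda)$.

\begin{lemma}\label{lem:glue}
\leavevmode
\begin{enumerate}
\item[(i)] An arrival is either a single $\LL$-block, or a $\nil$-block $\omega$ followed by an arrival $\lambda$ with $t(\lambda)>s^+(\omega)$.
\item[(ii)] The blocks with apex $\BB-\LL$ consist of a $\BB$-block $\xi$ followed by an arrival $\lambda$ with $t(\lambda)>s^+(\xi)$. Such a block has $s^+=s^+(\lambda)$ and $s^-=s^-(\xi)+t(\lambda)-s^+(\xi)$.
\item[(iii)] The blocks with apex $\RR-\LL$ consist of an $\RR$-block $\rho$, some $\nil$-blocks and an $\LL$-block $\lambda$, whose apexes all lie in the cone bounded by the lines of the two outgoing arrows. Such a block has $s^-=s^-(\rho)$ and $s^+=s^+(\lambda)$.
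\item[(iv)] Place a block $\omega$ between two words. Its history up to its apex occurs in the combined system if and only if the two words, in isolation, do not visit the first and last sites of $\omega$ before times $s^-(\omega)$ and $s^+(\omega)$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is ($*$). For (ii) and (iii), delete the apex. What remains is the two blocks that produced the reactants, with $\nil$-blocks between them, and all of these lie in the backward cone of the apex. Conversely, under the stated conditions the outgoing arrows run along the boundary of that cone and meet nothing before its tip.

For (iv), late visitors stay outside the backward cone of the apex, and meetings outside the cone cannot affect what happens inside it. Conversely, suppose that the history of $\omega$ occurs. Nothing enters from the left into the region that lies to the right of $\omega$'s right line of descent and below the line $x+t=\text{const}$ through the apex. So the right word evolves there as in isolation, and none of its arrows reaches that line of descent. The left side is symmetric.
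\end{proof}

\subsection{Weights}

For $z\in(0,1]$, the \emph{weight} of a set of words is $\sum_n z^n\,\P(\text{$n$ consecutive particles form a word in the set})$. Weights multiply under concatenation. We restrict the weight measure to the following classes:
\begin{itemize}
\item $L$, $B$, $E$: blocks of type $\LL$, $\BB$, $\nil$;
\item $D$, $H$, $H^*$: blocks with apex $\RR-\LL$, $\BB-\LL$, $\RR-\BB$;
\item $W$: arrivals.
\end{itemize}
The same letter denotes a measure and its total mass. We write $X[f]=\int f\,dX$, write $X\{\cdot\}$ for the measure of a set, and put $X^+=X\{s^+>0\}$ and $F=B+E$. A subscript $z$ is added when needed.

Reflection in space exchanges $H$ and $H^*$ and preserves $B$, $E$ and $D$. Forgetting the outcome at the apex, we have the identities of measures
\begin{equation}\label{eq:types}
\begin{gathered}
L=zr\,\delta_{\LL}+\tfrac a2D+\alpha H+\gamma H^*,\qquad B=zp\,\delta_{\BB}+bD+\beta(H+H^*),\\
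E=(1-a-b)D+\delta(H+H^*),
\end{gathered}
\end{equation}
where $\delta_{\LL}$ and $\delta_{\BB}$ are unit masses on single particles. In particular
\begin{equation}\label{eq:F}
zp=B-bD-2\beta H,\qquad F-zp=(1-a)D+2kH .
\end{equation}

For $z<1$, consider the one-sided system that has $n\ge0$ particles with probability $(1-z)z^n$. For $z=1$, take the infinite one-sided system. Let $S(t)=S_z(t)$ be the probability that the origin is not visited by time $t$. Put $G=1-S$, $\psi=S(\infty)$ and $q_z=1-\psi$, so that $q_1=q$.

\begin{lemma}\label{lem:fact}
For $z<1$,
\begin{equation}\label{eq:WH}
(1-F)\,\psi^2=1-z .
\end{equation}
For $z\le1$ we have $F\le1$, $W\le 1/(2kp)$, $D\le1+2W$, and
\begin{equation}\label{eq:volt}
S(t)=1-W\bigl[S(s^+)\,\mathbf 1\{t(\lambda)\le t\}\bigr],\qquad 0\le t\le\infty .
\end{equation}
Also $\psi_z\downarrow1-q$ as $z\uparrow1$. If $q<1$, then $F_1=1$.
\end{lemma}

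\begin{proof}
Let $z<1$. Let $\Lambda$ be the weight of the words whose splitting is empty or ends in an $\LL$-block. By ($*$), such a splitting contains only $\LL$- and $\nil$-blocks. Again by ($*$), every word is uniquely such a word, followed by a sequence of $\BB$- and $\nil$-blocks, followed by the mirror image of such a word. Any three such parts can be concatenated. The origin is unvisited exactly when the first part is empty. Hence
\[
\frac1{1-z}=\frac{\Lambda^2}{1-F},\qquad \frac{\psi}{1-z}=\frac{\Lambda}{1-F}.
\]
This gives $F<1$, $\psi=1/\Lambda$ and \eqref{eq:WH}. It also shows that $\psi_z$ decreases in $z$.

By monotone convergence $F_1\le1$. Lemma \ref{lem:glue}(ii) gives $H\ge zpW$, so $W\le W_1\le1/(2kp)$ by \eqref{eq:F}. Moreover $(1-a)D\le1$ and $aD/2\le L\le W$.

For $z<1$, the origin is visited by time $t$ exactly when the splitting starts with an arrival $\lambda$ with $t(\lambda)\le t$. By ($*$), a given $\lambda$ starts the splitting exactly when the remaining particles send no visitor before time $s^+(\lambda)$. This proves \eqref{eq:volt}.

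For finite $t$ we have $S_z(t)\to S_1(t)$, since only particles in $[0,t]$ matter. Dominated convergence gives \eqref{eq:volt} at $z=1$, first for finite $t$ and then for $t=\infty$. It also gives $\psi_z\to\psi_1$. The last claim follows from \eqref{eq:WH}.
\end{proof}

\begin{lemma}\label{lem:stab}
If $(W,S)$ and $(W',S')$ come from any two choices of the parameters, then
\[
|S(t)-S'(t)|\le e^{W}\,|W-W'|\{t(\lambda)\le t\}.
\]
\end{lemma}

\begin{proof}
Subtract the two instances of \eqref{eq:volt} and iterate. Since $s^+(\lambda)<t(\lambda)$, the $j$th iterate integrates over $j$ arrivals with strictly decreasing times. These have total weight at most $W^j/j!$.
\end{proof}

\subsection{The identity for $q$}

For a measure $X$ on blocks, put $X_{(1)}=X[G(s^+)]$ and $X_{(2)}=X[G(s^-)G(s^+)]$. Let $U=H_{(1)}-\beta H_{(2)}$, and define
\begin{align*}
e_1&=(2-a)(2D_{(1)}-D_{(2)})-kbD_{(2)}+2kU,\\
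e_2&=(1-\beta)U-\tfrac b2(2D_{(1)}-\beta D_{(2)}),\\
e&=e_1\bigl((1-a)N+bQ\bigr)+2e_2\,(kN+\beta Q).
\end{align*}
Here and below, $N$ and $Q$ are evaluated at $q_z$ unless an argument is shown. These quantities involve only the parts of $D$ and $H$ on $\{s^+>0\}$, because $G(0)=0$.

\begin{proposition}\label{prop:rec}
For $z<1$ there is a $\sigma$ with $0\le z-F-\sigma\le2\psi(1-F)$ such that
\begin{gather}
H=q_zB(1-\beta q_z/2)+e_2,\qquad D=kq_z^2B+e_1+\sigma,\label{eq:HD}\\
zp=BN-b(e_1+\sigma)-2\beta e_2,\label{eq:pB}\\
z\,g(p,q_z)=(z-F)N+\sigma\bigl((1-a)N+bQ\bigr)+e.\label{eq:main}
\end{gather}
If $F_1=1$, these hold at $z=1$ with $\sigma=0$. In particular $g(p,q)=e$ in that case.
\end{proposition}

\begin{proof}
By \eqref{eq:volt}, weighting $W$ by $S(s^+)$ gives the law of the first visit time on the event that it is finite. Let $\mathcal T,\mathcal T'$ be independent copies of that time. Lemma \ref{lem:glue}(ii) gives
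\begin{align*}
H[S(s^+)]&=B\bigl[\P(s^+<\mathcal T<\infty)\bigr]=B[S(s^+)-\psi],\\
H[S(s^-)S(s^+)]&=B\bigl[\P(0<\mathcal T-s^+<\mathcal T'-s^-)\bigr]=\tfrac12B\bigl[S(s^-)S(s^+)-\psi^2\bigr].
\end{align*}
The last step averages the expression with its mirror image. Substituting $S=1-G$ yields
\begin{equation}\label{eq:two}
H=q_zB+H_{(1)}-B_{(1)},\qquad 2H^*_{(1)}=q_z^2B+2H_{(2)}-B_{(2)} .
\end{equation}
By \eqref{eq:types}, $B_{(1)}=bD_{(1)}+\beta(H_{(1)}+H^*_{(1)})$ and $B_{(2)}=bD_{(2)}+2\beta H_{(2)}$. The formula for $H$ follows.

Next we count arrows, summing over all words with their weights. The count of initial arrows is $z(1-p)/(1-z)^2$. On average a collision of two arrows destroys $2-a$ arrows, and a collision with a blockade destroys $k$. Put $M=(2-a)D+k(H+H^*)$. By Lemma \ref{lem:glue}(iv), the count of destroyed arrows is $M[S(s^-)S(s^+)]/(1-z)^2$. Cutting a word just after an $\LL$-block of its splitting shows that the count of surviving left arrows is at most $\Lambda/(1-z)$. Therefore
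\begin{equation}\label{eq:cons}
0\le z(1-p)-M[S(s^-)S(s^+)]\le\frac{2(1-z)}{\psi}=2\psi(1-F).
\end{equation}
Define $\sigma$ so that the middle expression equals $z-F-\sigma$. Expanding $S=1-G$ and using \eqref{eq:F} gives
\[
D=\sigma+(2-a)(2D_{(1)}-D_{(2)})+2k\bigl(H_{(1)}+H^*_{(1)}-H_{(2)}\bigr).
\]
With \eqref{eq:two}, this is the formula for $D$.

Inserting \eqref{eq:HD} into \eqref{eq:F} gives \eqref{eq:pB} and
\[
F-zp=BQ+(1-a)(e_1+\sigma)+2ke_2 .
\]
Eliminating $B$ gives \eqref{eq:main}. If $F_1=1$, then $\sigma\to0$ as $z\uparrow1$, and the other terms converge by dominated convergence.
\end{proof}

\section{Properties of $g$}\label{sec:g}

On $[0,1]$ the function $N$ is nonincreasing, and $Q'(v)=2k(1+(1-a-\beta)v)>0$. So $g(p,\cdot)$ is strictly decreasing. Also
\[
g(p,0)=1-p,\qquad g(p,1)=(N(1)+Q(1))(p_*-p).
\]
This shows that $q_*$ is well defined.

\begin{lemma}\label{lem:sign}
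Suppose that $F_1=1$. Then $g(p,q)\ge\gamma k(1-\beta)^2p^3r^2$. If $\gamma=0$, then $g(p,q)=0$.
\end{lemma}

\begin{proof}
If $\gamma=0$, then \eqref{eq:types} and Lemma \ref{lem:glue} show by induction that every $\LL$-block has $s^+=0$. So $D^+=H^+=0$ and $e=0$.

In general, $G\le q$ gives $D_{(2)}\le qD_{(1)}$ and $U\ge(1-\beta)H_{(1)}$. Put
\[
u=2D_{(1)}-D_{(2)}\ge D_{(2)},\qquad c=\frac{2-\beta q}{2-q}.
\]
Since $1-a\ge b$ and $2D_{(1)}-\beta D_{(2)}\le cu$, we have
\[
e_1\ge u,\qquad e_2\ge(1-\beta)U-bcu/2 .
\]
Note that
\[
c-1=\frac{q(1-\beta)}{2-q},\qquad 1-\beta c=\frac{(1-\beta)(2-q-\beta q)}{2-q}\ge0 .
\]
Hence $be_1+2\beta e_2\ge0$, and \eqref{eq:pB} gives $N\ge BN\ge p$. It follows that
\[
e\ge bu\bigl[(1-kc)N+(1-\beta c)Q\bigr]+2(1-\beta)kpU .
\]
Now $1-kc\ge-k(c-1)$, $N\le(1-\beta q)^2$ and $Q\ge kq(2-\beta q)$. So the bracket is at least
\[
\frac{kq(1-\beta)}{2-q}\Bigl[(2-\beta q)(2-q-\beta q)-(1-\beta q)^2\Bigr]\ge0 .
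\]

Finally, consider the word $\BB\,\RR\,\BB$ in which the arrow is reflected and then hits the left blockade. Its right delay is its second spacing $x$, and $G(x)\ge r\mu((0,x])$. Thus $H_{(1)}\ge\gamma p^2r^2/2$, and the claim follows.
\end{proof}

\section{Regularity conditions}\label{sec:reg}

\subsection{Continuity}

\begin{proposition}\label{prop:cont}
For every rule and every $\mu$, the function $q$ is continuous on $(0,1]$.
\end{proposition}

\begin{proof}
The measure $H$ includes every arrival preceded by a single blockade. So \eqref{eq:F} gives $2kp(W_1-W_z)\le F_1-F_z\le1-F_z$. By Lemma \ref{lem:stab} and \eqref{eq:WH},
\[
0\le\psi_z-\psi_1\le C(1-z)/\psi_z^2,\qquad C=\frac{e^{1/(2kp)}}{2kp}.
\]
Hence $(\psi_z-\psi_1)^3\le C(1-z)$, and $\psi_z\to1-q$ locally uniformly in $p$. For $z<1$, $\psi_z$ is a uniformly convergent series of polynomials in $p$.
\end{proof}

\subsection{Delayed arrows}

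\begin{lemma}\label{lem:delay}
Always $W\le1+W^+$. If $W^+\le1-\alpha$, then
\[
L^+\le\frac{4\gamma H}{1-\alpha},\qquad W^+\le\frac{L^+}{1-E},\qquad H^+\le BW^+,\qquad D^+\le WL^+ .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:volt}. The last three bounds follow from Lemma \ref{lem:glue} by dropping the constraints.

An $\LL$-block with $s^+>0$ is built from a reflection, which has weight $\gamma H^*$, by finitely many \emph{steps} that add particles on the left. There are three kinds of step.
\begin{enumerate}
\item Add a $\BB$-block and some $\nil$-blocks. This has weight at most $\alpha B/(1-E)\le\alpha$.
\item Add a mirrored arrival with positive delay. This has weight at most $aW^+/2\le(1-\alpha)/2$.
\item Add a mirrored arrival with zero delay.
\end{enumerate}
Call a sequence of steps a \emph{round} if its last step, and no other, is of the third kind.

We claim that the rounds that can be applied to a given $\LL$-block have total weight at most $1/2$. Put an independent one-sided system to the left of the block. A round produces a block with $s^-=0$. By Lemma \ref{lem:glue}(iv), if the adjacent particles form a round, then that round is the true history of the arrow until it first meets a right arrow from a block with $s^-=0$. So different rounds are disjoint events. The arrow survives that meeting with probability $a/2$, which proves the claim.

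Every sequence of steps consists of rounds followed by steps of the first two kinds. Its total weight is therefore at most $2\cdot2/(1-\alpha)$.
\end{proof}

For the rest of this section, assume that $k\ge\varepsilon$, that $p_*\ge\varepsilon$, and that $\gamma$ is small in terms of $\varepsilon$. Then $N(1)\ge\varepsilon^2$ and $p_*\le1-\varepsilon/2$. Constants $c,C>0$ depend only on $\varepsilon$. We write $o(1)$ for a quantity that tends to $0$ with $\gamma$, uniformly in everything else.

Since $H\le BW\le(1-E)W$, Lemma \ref{lem:delay} shows that $W^+\le1-\alpha$ implies $W^+\le8\gamma/(1-\alpha)$. Now $W^+$ is continuous in $z\in[0,1]$ and vanishes at $0$. So for all $p$, $z$ and $\mu$,
\begin{equation}\label{eq:small}
W\le3/2,\qquad L^++W^++H^++D^+\le C\gamma .
\end{equation}
In particular $|e|\le C\gamma$. If $F_1=1$, then $g(p,1)\le g(p,q)=e$, and so
\begin{equation}\label{eq:loc}
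p\ge p_*-C\gamma\ge\varepsilon/2 .
\end{equation}

Let $\nu\le\mu$ be a measure of mass $z\in(0,1)$. A subscript $\nu$ refers to the system with parameter $z$ and spacing law $\nu/z$. Its weights are dominated by those for $(1,\mu)$. Write $\nabla X=X_1-X_\nu\ge0$.

\begin{lemma}\label{lem:inc}
Suppose that $F_1=1$. Then $\psi_\nu\ge c(1-z)^{1/3}$, and
\begin{align*}
\nabla X&\le C(1-z)^{1/3}&&\text{for }X\in\{L,B,E,D,H,W\},\\
\nabla X^+&\le C\gamma(1-z)^{1/3}&&\text{for }X\in\{L,D,H,W\}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta=\nabla F=1-F_\nu$. We have $\nabla B,\nabla E\le\eta$ and $(1-a)\nabla D+2k\nabla H\le\eta$. Also $p\nabla W\le\nabla H$ and $\frac a2\nabla D\le\nabla L\le\nabla W$. So every $\nabla X$ is at most $C\eta$.

The increment of the weight of a set of words is at most that of any larger set. In the proof of Lemma \ref{lem:delay}, all sequences of steps of the first two kinds, with no constraints, have weight
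\[
\Bigl(1-\frac{\alpha B}{1-E}-\frac{aW^+}2\Bigr)^{-1}.
\]
Since $1-E\ge p\ge c$, this has increment at most $C\eta$. The same then holds for the rounds from any given block. Sequences of $j$ rounds have increment at most $Cj2^{-j}\eta$, so $\nabla L^+\le C\gamma\eta$. The product bounds in Lemma \ref{lem:delay} now give $\nabla X^+\le C\gamma\eta$ for $X=W,H,D$.

Lemma \ref{lem:stab} gives $|S_1-S_\nu|\le C\eta$. Also $0\le q-q_\nu\le\psi_\nu$, and $1-z\le\psi_\nu$. Therefore the error terms $e$ of the two systems differ by at most $C\gamma(\eta+\psi_\nu)$, and $|z\,g(p,q_\nu)-g(p,q)|\le C\psi_\nu$.

Suppose that $\psi_\nu\le1/3$. Then $z-F_\nu=\eta(1-\psi_\nu^2)\ge\eta/2$ and $\sigma\ge0$. Subtracting $g(p,q)=e$ from \eqref{eq:main} gives $c\eta\le C\psi_\nu+C\gamma\eta$, so $\eta\le C\psi_\nu$. This bound is trivial if $\psi_\nu>1/3$. Together with $\eta\psi_\nu^2=1-z$, it proves the lemma.
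\end{proof}

Call $p$ \emph{critical} if $q(p)=1$ and $F_1=1$. By Lemma \ref{lem:inc}, $F_1=1$ holds exactly when $F_z\ge1-C(1-z)^{1/3}$ for all $z<1$. This is a closed condition on $p$. With Proposition \ref{prop:cont}, we conclude that
\begin{equation}\label{eq:bdry}
\text{every boundary point of $\{p:q(p)<1\}$ in $(0,1]$ is critical.}
\end{equation}
Critical points lie in $[p_*-C\gamma,p_*]$, by \eqref{eq:loc} and Lemma \ref{lem:sign}.

\subsection{Tail estimates}

From now on, weights without a subscript have $z=1$. To convert lengths into numbers of particles, define
\[
m(y)=\Bigl(\int(1-e^{-x/y})\,\mu(dx)\Bigr)^{-1},\qquad m(0)=1,\qquad h=m^{1/4}.
\]
The function $m$ increases continuously to $\infty$. By concavity, $m(Ky)\le Km(y)$ for $K\ge1$. In particular $h(x+y)\le2h(x)h(y)$.

For a block let $\tau=s^-+\ell+s^+$, which is twice the time of its apex. For an arrival let $\tau=t$. The numerical exponents below are chosen for convenience.

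\begin{lemma}\label{lem:tail}
Let $p$ be critical, and let $X\in\{L,B,E,D,H,H^*,W\}$.
\begin{enumerate}
\item[(i)] $X\{|\omega|\ge n\}\le Cn^{-1/3}$ and $X[m(\tau)^{0.33}]\le C$.
\item[(ii)] For $X\in\{L,D,H,W\}$, we have $X\{|\omega|\ge n,\ s^+>0\}\le C\gamma n^{-1/3}$ and $X[h(\tau)\mathbf 1\{s^+>0\}]=o(1)$.
\item[(iii)] $X\{\ell\le y,\ |\omega|\ge n\}\le Cn^{-2}$ whenever $n\ge m(y)^{1.01}$.
\item[(iv)] For $X\ne W$, we have $X\{s^-\le x,\ s^+\le y,\ |\omega|\ge n\}\le Cn^{-0.53}h(x)h(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (i) and (ii)]
Lemma \ref{lem:inc} with $\nu=(1-1/n)\mu$ gives both bounds on the size. The choice $\nu(dx)=e^{-x/y}\mu(dx)$ multiplies the weight of a word by at most $e^{-\ell/y}$. Hence $X\{m(\ell)\ge n\}\le Cn^{-1/3}$.

Regard an arrow as keeping its identity through any collision that produces an arrow, including a reflection. If $j$ is the largest number of reflections of any arrow in the word, then $\tau\le2(j+1)\ell$. Each meeting with a blockade destroys the arrow with probability $k$. So the words with $|\omega|\le n$ and $j\ge K$ have weight at most $n^2(1-k)^K$. Taking $K=C\log n$ gives
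\[
X\{m(\tau)\ge n\}\le C(n^{-1}\log n)^{1/3},\qquad n\ge2 .
\]
This proves (i). The last part of (ii) follows from \eqref{eq:small} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of (iii)]
A sum of $i-1$ spacings is at most $y$ with probability at most $3(1-1/m(y))^{i-1}$, by Markov's inequality applied to $e^{-\ell/y}$. Sum this over $i\ge n$.
\end{proof}

\begin{proof}[Proof of (iv)]
By (i) and (iii), $W[|\lambda|\mathbf 1\{\ell\le y\}]\le Cm(y)^{0.7}$. So Lemmas \ref{lem:stab} and \ref{lem:inc} give
\begin{equation}\label{eq:Sz}
|S_z(y)-S(y)|\le C\min\bigl\{(1-z)^{1/3},\,(1-z)m(y)^{0.7}\bigr\}\le C(1-z)^{0.63}m(y)^{0.33}.
\end{equation}
The second step takes a geometric mean with exponents $0.55$ and $0.45$. We also have $S_z(y)\ge\psi_z\ge c(1-z)^{1/3}$. Taking $1-z$ to be a small multiple of $m(y)^{-1.05}$ yields
\[
S(y)\ge c\,m(y)^{-0.35}.
\]

Letting $z\uparrow1$ in \eqref{eq:cons} gives $M[S(s^-)S(s^+)]\le1-p$. Subtract the lower bound that \eqref{eq:cons} provides at $z<1$, and use \eqref{eq:Sz} and (i). This gives
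\[
M\bigl[(1-z^{|\omega|})S(s^-)S(s^+)\bigr]\le(1-z)+\frac{2(1-z)}{\psi_z}+C(1-z)^{0.63}\le C(1-z)^{0.63}.
\]
With $z=1-1/n$ we get
\[
M\{s^-\le x,\ s^+\le y,\ |\omega|\ge n\}\le Cn^{-0.63}\bigl(m(x)m(y)\bigr)^{0.35}.
\]
Take the geometric mean of this bound and the one in (i), with exponents $2/3$ and $1/3$. Apart from single particles, each $X$ is at most $CM$.
\end{proof}

\subsection{Uniqueness of the critical point}

Let $p$ and $p'$ be critical, and put $d=|p'-p|$. A prime marks quantities at $p'$. We write $\Delta X=X'-X$, and $|\Delta X|\{\cdot\}$ for the total variation of this signed measure on a set.

\begin{lemma}\label{lem:local}
For $X\in\{L,W\}$,
\begin{equation}\label{eq:l1}
|\Delta X|\{\ell\le y\}\le Cd\,h(y),\qquad|\Delta X|\{\ell\le y,\ s^+>0\}\le o(1)\,d\,h(y).
\end{equation}
For $X\in\{L,B,E,D,H,H^*\}$,
\begin{equation}\label{eq:l2}
|\Delta X|\{s^-\le x,\ s^+\le y\}\le Cd\,h(x)h(y).
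\end{equation}
\end{lemma}

\begin{proof}
Consider a word with $n$ particles, of which $i$ are initially blockades. Its likelihood ratio is $R=(p'/p)^i\bigl((1-p')/(1-p)\bigr)^{n-i}$. Since $p$ and $p'$ are bounded away from $0$ and $1$,
\[
\min\{1,|\log R|\}\le Cd\,(|i-np|+\sqrt n),
\]
and the same holds with $p'$ in place of $p$. Also $|R-1|\le(1+R)\min\{1,|\log R|\}$.

Apply H\"older's inequality on each range $2^j\le n<2^{j+1}$, using the hundredth moment of the binomial distribution. For any set $A$ of words this gives
\[
|\Delta X|(A)\le Cd\sum_{j\ge0}2^{0.51j}\Bigl((X+X')\bigl(A\cap\{|\omega|\ge2^j\}\bigr)\Bigr)^{0.99}.
\]
For \eqref{eq:l2}, use Lemma \ref{lem:tail}(iv) and $0.53\cdot0.99>0.51$. For \eqref{eq:l1}, use Lemma \ref{lem:tail}(i) or (ii) when $2^j<m(y)^{1.01}$. For larger $j$, use Lemma \ref{lem:tail}(iii), or its geometric mean with \eqref{eq:small}.
\end{proof}

\begin{proposition}\label{prop:unique}
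There is at most one critical point.
\end{proposition}

\begin{proof}
Define
\[
\|X\|=\sup_{y\ge0}\frac{|\Delta X\{s^+>y\}|}{h(y)},\qquad K=d+|\Delta D|+|\Delta H|+\|D\|+\|H\|,
\]
where $|\Delta D|$ and $|\Delta H|$ are the absolute differences of the total masses. Then $K<\infty$. We will show that $K\le o(1)K$, which forces $d=0$. We write $o(K)$ for $o(1)K$, and use the moment bounds in Lemma \ref{lem:tail}(i) and (ii) without further mention.

\medskip
\emph{Step 1: preliminary bounds.} Write a block counted by $H$ as a pair $(\xi,\lambda)$, as in Lemma \ref{lem:glue}(ii). If it has $s^-\le x$, then
\[
s^-(\xi)\le x,\qquad s^+(\xi)\le t(\lambda),\qquad \ell(\lambda)\le x+s^+(\xi).
\]
Expand $\Delta(B\otimes W)=\Delta B\otimes W'+B\otimes\Delta W$. Apply \eqref{eq:l2} to the first term and \eqref{eq:l1} to the second. This gives
\begin{equation}\label{eq:H}
|\Delta H|\{s^-\le x\}\le Cd\,h(x),\qquad|\Delta H|\{s^-\le x,\ s^+>0\}\le o(K)\,h(x).
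\end{equation}
By mirror symmetry, $\|H^*\|\le CK$. Then \eqref{eq:types} gives $\|B\|,\|E\|\le CK$. Using \eqref{eq:l2} and inclusion--exclusion, we obtain for $X\in\{D,H,H^*\}$, and hence for $X=L$,
\begin{equation}\label{eq:crude}
|\Delta X\{s^-\le x\}|\le CKh(x),\qquad|\Delta X\{s^-\le x,\ s^+>y\}|\le CKh(x)h(y).
\end{equation}

\medskip
\emph{Step 2: collisions with blockades.} For $X\in\{B,E\}$, let
\[
I_X(y)=(X\otimes W)\{(\omega,\lambda):t(\lambda)<s^+(\omega),\ s^+(\lambda)>y\}.
\]
Varying one factor at a time and using \eqref{eq:l1},
\[
|\Delta I_X(y)|\le\|X\|\,W'[h(t)\mathbf 1\{s^+>0\}]+o(1)\,d\,X[h(\tau)]=o(K).
\]
Parts (i) and (ii) of Lemma \ref{lem:glue} say that
\[
(1-E)\,W\{s^+>y\}=L\{s^+>y\}-I_E(y),\qquad H\{s^+>y\}=B\,W\{s^+>y\}-I_B(y).
\]
At a critical point $1-E=B$, so $H\{s^+>y\}=L\{s^+>y\}-I_E(y)-I_B(y)$. With \eqref{eq:types}, this gives $\|H\|\le\frac a2\|D\|+\alpha\|H\|+o(K)$. Therefore
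\begin{equation}\label{eq:HleD}
\|H\|\le C\|D\|+o(K).
\end{equation}

\medskip
\emph{Step 3: collisions of two arrows.} Let $J=[0,\infty)$ or $J=(x,\infty)$. We claim that
\begin{multline}\label{eq:D}
\Delta D\{s^-\in J,\ s^+>y\}=\int_{\{s^+(\pi)\in J\}}\Delta L\{s^-\le t(\pi),\ s^+>y\}\,W(d\pi)\\
+\int_{\{s^+(\pi)>y\}}\Delta L\{s^-\le t(\pi),\ s^+\in J\}\,W'(d\pi)+o(K).
\end{multline}
Use the description in Lemma \ref{lem:glue}(iii). Expand $\Delta D$ as a telescoping sum in which one constituent block carries $\Delta$, those to its left have parameter $p$, and those to its right have parameter $p'$.

Suppose that $\Delta$ falls on a $\nil$-block. To its left is a mirrored arrival, and to its right is an arrival with $s^+>0$. Its two delays are at most the times of these arrivals. By \eqref{eq:l2}, all such terms together contribute at most
\[
Cd\,W[h(t)]\,W'[h(t)\mathbf 1\{s^+>0\}]=o(K).
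\]

Suppose that $\Delta$ falls on the $\LL$-block $\lambda$. To its left is the mirror image of an arrival $\pi$. Two constraints remain: $s^-(\lambda)\le t(\pi)$, and the left arrow must pass above the apexes in $\pi$. The second holds automatically when $\ell(\lambda)>t(\pi)$. By \eqref{eq:l1}, dropping it costs $o(K)$, and we obtain the first integral in \eqref{eq:D}.

The $\RR$-block gives the second integral in the same way. There the error is $o(K)$ because $\pi$ has positive delay. This proves \eqref{eq:D}.

Take $J=(x,\infty)$. Both integrals are then over arrivals with positive delay, so \eqref{eq:crude} gives
\begin{equation}\label{eq:DD}
|\Delta D\{s^->x,\ s^+>y\}|\le o(K)\,h(x)h(y).
\end{equation}
Combining \eqref{eq:types}, \eqref{eq:H}, \eqref{eq:crude} and \eqref{eq:DD},
\[
\bigl|\Delta L\{s^-\le x,\ s^+>y\}-\tfrac a2\Delta D\{s^+>y\}\bigr|\le o(K)\,h(x)h(y).
\]
Now take $J=[0,\infty)$. The second integral in \eqref{eq:D} is still $o(K)$. So $\|D\|\le\frac a2W\|D\|+o(K)$. Since $W\le3/2$, we get $\|D\|=o(K)$, and \eqref{eq:HleD} gives $\|H\|=o(K)$. By \eqref{eq:H}, the bound \eqref{eq:DD} now also holds with $H$ in place of $D$.

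\medskip
\emph{Step 4: conclusion.} For $X\in\{D,H\}$,
\[
X_{(1)}=\int X\{s^+>y\}\,dG(y),\qquad X_{(2)}=\iint X\{s^->x,\ s^+>y\}\,dG(x)\,dG(y).
\]
By \eqref{eq:volt}, $\int h\,dG'\le W'[h(t)]\le C$. So varying $X$ changes these quantities by $o(K)$. By Lemma \ref{lem:stab} and \eqref{eq:l1}, $|\Delta G(y)|\le Cd\,h(y)$. So varying $G$ changes them by at most $Cd\,X[h(\tau)\mathbf 1\{s^+>0\}]=o(K)$.

Thus $\Delta e_1$ and $\Delta e_2$ are $o(K)$. Since $q=1$ at both points, so is $\Delta e$. The identity $(N(1)+Q(1))(p_*-p)=e$ gives $d=o(K)$. Then \eqref{eq:pB} gives $\Delta B=o(K)$, and \eqref{eq:HD} gives $\Delta D,\Delta H=o(K)$. Hence $K=o(K)$.
\end{proof}

\section{Proofs of the theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (i) is Proposition \ref{prop:cont}.

For (ii), put $f(p)=\gamma k(1-\beta)^2p^3r^2$. Let $J$ be the component containing $1$ of the open set $\{p\in(0,1]:g(p,1)<f(p)\}$. It contains every $p>p_*$ in $(0,1]$. If $\gamma>0$ and $p_*>0$, it also contains a neighborhood of $p_*$. By Lemmas \ref{lem:fact} and \ref{lem:sign},
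\[
\{p\in J:q(p)<1\}=\{p\in J:g(p,q(p))\ge f(p)\}.
\]
By (i), this set is open and closed in $J$. It contains $1$, so it equals $J$. Since $g(p,\cdot)$ is strictly decreasing, the claims for $\gamma>0$ follow. If $\gamma=0$, then $g(p,q)=0$ whenever $q<1$. This gives $q=q_*$ for $p>p_*$, and it rules out $q<1$ for $p\le p_*$.

For (iii), let $\eta=\min\{1-\alpha,(1-\beta)/2\}$. Implicit constants now depend only on $\alpha$ and $\beta$. Suppose that at some $z<1$,
\begin{equation}\label{eq:boot}
W^+\le\eta\qquad\text{and}\qquad F\le3/4 .
\end{equation}
Then $W\le3/2$, $D\le4$ and $1-\beta W\ge(1-\beta)/2$. A $\BB$-block consists of a single blockade, or a blockade made by two arrows, together with the arrivals it absorbs on either side. Hence
\[
B\le\frac{p+4b}{(1-\beta W)^2}=O(p+b).
\]
By $H\le BW$ and Lemma \ref{lem:delay}, the quantities $H$, $W^+$, $D^+$ and $e_1$ are also $O(p+b)$. From \eqref{eq:F} and \eqref{eq:HD} we get $F\le\sigma+O(p+b)\le1-F+O(p+b)$.

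So when $p+b$ is small, \eqref{eq:boot} implies $W^+\le\eta/2$ and $F\le2/3$. Both quantities are continuous in $z$ and vanish at $0$. Thus \eqref{eq:boot} holds for all $z$, and $F_1<1$. Lemma \ref{lem:fact} gives $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The set $\{p:q(p)<1\}$ is open in $(0,1]$ and contains $(p_*,1]$, by Theorem \ref{thm:all}. It is disjoint from $(0,p_*-C\gamma)$ by \eqref{eq:loc}. It has at most one boundary point, by \eqref{eq:bdry} and Proposition \ref{prop:unique}. So it is an interval $(p_c,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Here $k=1-\gamma$, $B=p$ and $p_*=1/(1+3k)$. At the critical point $p=p_c$, equations \eqref{eq:F} and \eqref{eq:HD} give
\begin{equation}\label{eq:pure}
1-p=3kp+4D_{(1)}-2D_{(2)}+4kH_{(1)} .
\end{equation}

\emph{Passing to the limit.} As $\gamma\downarrow0$ we have $p_c\to1/4$. For words of a fixed size, the weight of each history is a polynomial in $p$ and $\gamma$, and Lemma \ref{lem:tail} controls the large words uniformly. Hence $W$ converges in total variation. By Lemma \ref{lem:stab}, $G$ converges uniformly to the distribution function $G_0$ of $T$.

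Likewise, $D/\gamma$ and $H/\gamma$, restricted to $\{s^+>0\}$, converge in total variation. Only words with exactly one reflection contribute to the limits. In particular $D_{(2)}=o(\gamma)$, because a block in $D$ with two positive delays contains two reflections.

In the limit, the reflection is a block $\xi$ made of a mirrored arrival and a blockade. It has $s^-=0$, and $\ell=s^+$ has weight $\frac14\P(T\in\cdot)$. Its arrow passes the first site of $\xi$ at time $2\ell$. Therefore
\[
H_{(1)}=\tfrac\gamma4\,\E[G_0(T)\varphi(2T)]+o(\gamma),\qquad D_{(1)}=\tfrac\gamma4\,\E[G_0(T)\chi(2T)]+o(\gamma).
\]
Here $\varphi(d)$ and $\chi(d)$ are the weights of the left extensions of $\xi$ to blocks counted by $H$ and by $D$, when the arrow passes the first site of $\xi$ at time $d$. They are computed in BA with $p=1/4$ and $r=3/8$.

\medskip
\emph{Computing $\varphi$ and $\chi$.} Call a sequence of $\nil$-blocks, with the spacings between them and at both ends, \emph{$d$-clear} if it is missed by a left arrow that passes its right end at time $d$. Let $V_d(dy)$ be the weight of $d$-clear sequences of length $y$. Then $\varphi(d)=pV_d$ and $rV_0(dy)=\P(T\in dy)$.

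In BA, the $\nil$-blocks with $s^+>0$ are exactly those with apex $\RR-\BB$. For them $\ell=s^+$, with weight $p\,\P(T\in\cdot)$. A $\nil$-block can be added on the left of a $d$-clear sequence of length $y$ exactly when $s^+<d+y$. Since $E=1-p$, decomposing by the leftmost block gives
\[
V_d=1+(1-p)V_d-p\int\P(T>d+y)\,V_d(dy).
\]
So $1-\varphi(d)$ equals the last term, without its sign.

Put an independent one-sided BA to the left of $\xi$. By Lemma \ref{lem:glue}(iv), that last term is the probability that the arrow of $\xi$ hits a blockade, and $\chi(d)$ is the probability that it hits an arrow. One of these must happen, because the one-sided system almost surely emits a right arrow. Thus $\chi=\varphi\le1$.

Now decompose a sequence that is $d$-clear but not $0$-clear at the rightmost block that violates $0$-clearness. To its right is a $0$-clear sequence of some length $y$. The block has $\ell=s^+=t$ with $y<t<y+d$. To its left is a $(d+y+t)$-clear sequence. Since $p/r=2/3$, symmetrizing in $y$ and $t$ gives
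\[
\varphi(d)=\tfrac23+\tfrac13\,\E\bigl[\mathbf 1\{|T_1-T_1'|<d\}\,\varphi(d+T_1+T_1')\bigr].
\]
Iterating this yields $\E\,\varphi(2\max(T_0,T_0'))=\kappa(\mu)$, that is, $\E[G_0(T)\varphi(2T)]=\kappa(\mu)/2$. So \eqref{eq:pure} becomes
\[
1-p_c=3(1-\gamma)p_c+\gamma\kappa(\mu)+o(\gamma),
\]
which is the claimed expansion.

\medskip
\emph{The range of $\kappa$.} The event $A_i$ contains the event $A_i^0$ that the largest of $T_0,T_0',\dots,T_i,T_i'$ is $T_0$ or $T_0'$. Since $T$ has no atoms, $\P(A_i^0)=1/(i+1)$. Also $\P(A_1\setminus A_1^0)>0$. Indeed, with positive probability all four variables lie in some interval $[t,2t]$ and the largest is $T_1$. Hence
\[
\kappa(\mu)>\frac23\sum_{i\ge0}\frac{3^{-i}}{i+1}=2\log\frac32 .
\]

Let $\mu_n$ be the law of $e^{nY}$, with $Y$ uniform on $[0,1]$. In BA, $T$ is the sum of the first $|\lambda|$ spacings, where $\lambda$ is the first arrival. If $|\lambda|\le j$ and $T\in[x,Kx]$, then one of the first $j$ spacings lies in $[x/j,Kx]$. By Lemma \ref{lem:tail}(i),
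\[
\P(x\le T\le Kx)\le Cj^{-1/3}+j\log(jK)/n\qquad\text{for all }x>0 .
\]
So as $n\to\infty$, the ratio of the larger to the smaller of two independent copies of $T$ tends to infinity in probability. On the complement of $A_i^0$, the pair containing the maximum then violates the inequality defining $A_i$, with probability tending to one. Thus $\P(A_i\setminus A_i^0)\to0$ for each $i$, and $\kappa(\mu_n)\to2\log(3/2)$.
\end{proof}

\end{document}
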